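\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\refname}{Bibliography}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\den}{\mathrm{den}}

\title{A short proof of Prosanov's relation between packing and covering densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Prosanov's bounds relating the translative packing and covering densities of a convex body, by two direct volume counts in $\R^d$.
\end{abstract}

\section{Introduction}

\subsection{Translative packing and covering densities}

Let $C\subset\R^d$ be a convex body, and let $A\subset\R^d$ be discrete, so that each ball contains finitely many of its points. The translates $C+a$, $a\in A$, form the \emph{arrangement} $C+A$. It is a \emph{packing} if their interiors are pairwise disjoint, and a \emph{covering} if their union is $\R^d$.

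Write $B^d(r)$ for the ball of radius $r$ about the origin. The densities $\overline{\den}(C+A)$ and $\underline{\den}(C+A)$ are the upper and lower limits, as $r\to\infty$, of
$$\frac{1}{\vol(B^d(r))}\sum_{a\in A}\vol\big((C+a)\cap B^d(r)\big).$$
The \emph{translative packing density} $\delta_T(C)$ is the supremum of $\overline{\den}(C+A)$ over all packings. The \emph{translative covering density} $\theta_T(C)$ is the infimum of $\underline{\den}(C+A)$ over all coverings. Neither changes when $C$ is translated or dilated.

W.~Kuperberg conjectured that, in a fixed dimension, the packing density of a convex body is close to $1$ exactly when its covering density is; see~\cite[Section~1.10]{BMP}. Prosanov~\cite{Pr} proved the version for translates, with the following bounds.

\begin{thm}[Prosanov]
\label{main}
Let $C$ be a convex body in $\R^d$, $d\geq2$, and let $0<\e<1$.

\medskip
(1a) Suppose that $\e\leq d^{-(d+1)}$ or that $C$ is centrally symmetric. Then $\delta_T(C)>1-\e$ implies
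$$\theta_T(C)<\left(1+\e^{\frac1{d+1}}\right)^{d+1}.$$

(1b) In the remaining case, $\delta_T(C)>1-\e$ implies
$$\theta_T(C)<\left(1+\e d^d\right)\left(1+\frac1d\right)^d.$$

(2) For every $C$, the inequality $\theta_T(C)<1+\e$ implies
$$\delta_T(C)>\left(1-\e^{\frac1{d+1}}\right)^{d+1}.$$
\end{thm}

This note gives a simpler proof. We obtain the theorem from two slightly stronger inequalities, which are linear in the densities:
\begin{align}
(1-\alpha^d)\,\delta_T(C)+\Big(\frac{\alpha}{1+\alpha}\Big)^d\,\theta_T(C)&\leq 1,\tag{I}\label{I}\\
(1-\alpha^d)\,\theta_T(C)+\Big(\frac{\alpha}{1-\alpha}\Big)^d\,\delta_T(C)&\geq 1.\tag{II}\label{II}
\end{align}
Here $0<\alpha<1$, and in~\eqref{I} we also require $\alpha\leq 1/d$ unless $C$ is centrally symmetric. The first inequality comes from the fact that non-overlapping sets have density at most $1$. The second comes from the fact that sets covering the space have density at least $1$.

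\subsection{Previous results and the present approach}

For centrally symmetric bodies in the plane, Ismailescu~\cite{Ism} had earlier obtained sharper bounds near density $1$. Recent work on that case can be found in~\cite{HI}. In arbitrary dimension, the only proof of Theorem~\ref{main} that we know of is the one in~\cite{Pr}.

That proof starts from Rogers' theorems that both densities are approached by periodic arrangements~\cite[Theorems~1.7 and~1.9]{Ro64}. It transfers the problem to a torus, in part~(2) after passing to a sublattice so that $C$ embeds there. It then runs two greedy algorithms, one inserting translates and one deleting them. Their running times are bounded by following the uncovered volume and the covering excess from step to step.

The proof below works in $\R^d$ with an arbitrary arrangement, so the periodic approximation theorems, the torus and the sublattice are not needed. The analysis of each algorithm is replaced by one comparison of volumes. In part~(1) we count the members of a maximal packing. In part~(2) the required packing is written down explicitly, without recursion. The only auxiliary fact is the classical inclusion of Minkowski and Radon, which is quoted in~\cite{Pr}. We include a short proof of it, for which we claim no novelty.

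The geometric ingredients come from earlier work. Rescaling by $1\pm\alpha$, finding a homothet of ratio $-\alpha$ in a gap and one of ratio $\alpha$ in an overlap, and the final choice of $\alpha$ are all in~\cite{Pr}. Filling the gaps with a maximal packing of negative homothets and then enlarging the bodies is the last step in Rogers' proof of his covering bound~\cite{Ro57}; see also~\cite[Section~4.1]{Na}. Rogers applies this step to a random arrangement, and we apply it to a packing.

\section{Proof of Theorem~\ref{main}}

Place the centroid of $C$ at the origin, and fix $R$ with $C\subset B^d(R)$. For a discrete set $X$ put
$$n_r(X)=\frac{|X\cap B^d(r)|\,\vol(C)}{\vol(B^d(r))}.$$
Let $\lambda>0$. The body $\lambda C+x$ lies in $B^d(r)$ if $|x|\leq r-\lambda R$, and misses it if $|x|>r+\lambda R$. Since $(r\pm\lambda R)^d/r^d\to1$, we have
\begin{equation}
\label{count}
\begin{aligned}
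\overline{\den}(\lambda C+X)&=\lambda^d\limsup_{r\to\infty}n_r(X),\\
\underline{\den}(\lambda C+X)&=\lambda^d\liminf_{r\to\infty}n_r(X).
\end{aligned}
\end{equation}

\begin{lm}[Minkowski, Radon]
\label{MR}
Let $0<\alpha<1$. If $\alpha\leq1/d$ or $C$ is centrally symmetric, then $-\alpha C\subset C$.
\end{lm}

\begin{proof}
In the symmetric case $C=-C$, and the claim is clear. In general, take $p\in C$ and $0<t<1$, and remove from $C$ its subset $tC+(1-t)p$. What remains has centroid $-\frac{t^d(1-t)}{1-t^d}\,p$, and this point lies in $C$ by convexity. Letting $t\to1$ gives $-p/d\in C$. As $0\in C$, the claim follows.
\end{proof}

\begin{proof}[Proof of (1)]
Let $\alpha$ be as in Lemma~\ref{MR}, and let $C+A$ be any packing. By Zorn's lemma there is an inclusion-maximal set $Y$ such that the bodies
$$C+a\quad(a\in A),\qquad -\alpha C+y\quad(y\in Y)$$
have pairwise disjoint interiors. Put $X=A\cup Y$.

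Let $z\in\R^d$. By maximality, $-\alpha C+z$ meets one of these bodies. Since $-\alpha C\subset C$, it meets $C+x$ for some $x\in X$, and so $z\in\alpha C+C+x=(1+\alpha)C+x$. Thus $(1+\alpha)C+X$ is a covering.

The bodies above with $a,y\in B^d(r)$ lie in $B^d(r+R)$ and do not overlap. Hence $X$ is discrete, and
$$(1-\alpha^d)\,n_r(A)+\alpha^d n_r(X)\leq n_r(A)+\alpha^d n_r(Y)\leq(1+R/r)^d.$$
By~\eqref{count}, $\liminf n_r(X)\geq\theta_T(C)/(1+\alpha)^d$. Letting $r\to\infty$ along radii for which $n_r(A)\to\overline{\den}(C+A)$, and taking the supremum over $A$, we get~\eqref{I}.

If $\delta_T(C)>1-\e$, then the first term of~\eqref{I} exceeds $1-\alpha^d-\e$. Therefore
$$\theta_T(C)<(1+\alpha)^d\left(1+\frac{\e}{\alpha^d}\right).$$
Take $\alpha=\e^{\frac1{d+1}}$ for (1a), and $\alpha=1/d$ for (1b).
\end{proof}

\begin{proof}[Proof of (2)]
Let $0<\alpha<1$, and let $C+A$ be any covering, with $A=\{a_1,a_2,\dots\}$. Let $X$ consist of those $a_j$ for which $(1-\alpha)C+a_j$ is disjoint from $(1-\alpha)C+a_i$ for all $i<j$. Then $(1-\alpha)C+X$ is a packing.

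Assign each point of $\R^d$ to the first translate that contains it. This splits the space into the cells
$$V_j=(C+a_j)\setminus\bigcup_{i<j}(C+a_i),$$
each of volume at most $\vol(C)$. If $a_j\notin X$, then $(1-\alpha)C+a_j$ and $(1-\alpha)C+a_i$ share a point $y$ for some $i<j$. By convexity, $\alpha C+y$ lies in both $C+a_j$ and $C+a_i$. So in this case $\vol(V_j)\leq(1-\alpha^d)\vol(C)$.

For $r>R$, the cells with $a_j\in B^d(r)$ cover $B^d(r-R)$. Hence
$$(1-\alpha^d)\,n_r(A)+\alpha^d n_r(X)=n_r(X)+(1-\alpha^d)\,n_r(A\setminus X)\geq(1-R/r)^d.$$
By~\eqref{count}, $\limsup n_r(X)\leq\delta_T(C)/(1-\alpha)^d$. Letting $r\to\infty$ along radii for which $n_r(A)\to\underline{\den}(C+A)$, and taking the infimum over $A$, we get~\eqref{II}.

If $\theta_T(C)<1+\e$, then the first term of~\eqref{II} is less than $1-\alpha^d+\e$. Therefore
$$\delta_T(C)>(1-\alpha)^d\left(1-\frac{\e}{\alpha^d}\right).$$
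Taking $\alpha=\e^{\frac1{d+1}}$ gives (2).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMP}
P.~Brass, W.~Moser, and J.~Pach.
\newblock {\em Research problems in discrete geometry}.
\newblock Springer, New York, 2005.

\bibitem{HI}
W.~Han and D.~Ismailescu.
\newblock Bounding the harmonic mean of the packing and covering densities of centrally symmetric convex disks.
\newblock arXiv:2612.17019, 2026.

\bibitem{Ism}
D.~Ismailescu.
\newblock Inequalities between lattice packing and covering densities of centrally symmetric plane convex bodies.
\newblock {\em Discrete Comput. Geom.}, 25(3):365--388, 2001.

\bibitem{Na}
M.~Nasz\'odi.
\newblock Flavors of translative coverings.
\newblock arXiv:1603.04481, 2016.

\bibitem{Pr}
R.~Prosanov.
\newblock On a relation between packing and covering densities of convex bodies.
\newblock arXiv:1811.03983, 2018.

\bibitem{Ro57}
C.~A. Rogers.
\newblock A note on coverings.
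\newblock {\em Mathematika}, 4:1--6, 1957.

\bibitem{Ro64}
C.~A. Rogers.
\newblock {\em Packing and covering}.
\newblock Cambridge University Press, New York, 1964.

\end{thebibliography}

\end{document}
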